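\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Unambiguous phase measurement at the loss limit with one down-conversion pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In an interferometer of efficiency $\eta$, the variance of an $N$-photon phase measurement is at least $r/N$, where $r=(1-\eta)/\eta$.
Sequences of few-photon states from parametric down-conversion can beat the standard quantum limit for a completely unknown phase, but they stay a constant factor above this bound.
Here we reach the bound using one dual Fock state from down-conversion, linear optics, and photon counting with feedback.
The state is prepared by detecting about $\sqrt{rN}$ of its photons, and every detection result is accepted.
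We prove that the Holevo variance is $r/N+2\sqrt r/N^{3/2}+O(N^{-2})$ for every $0<\eta<1$.
No input state and measurement, and no adaptive sequence of them, improves on either term.
For large $N$ the scheme is therefore optimal up to a constant number of photons.
\end{abstract}

\maketitle

\section{Introduction}
The accuracy of an optical phase measurement depends on how many photons probe the sample and on how many of them are lost.
With $N$ independent photons and efficiency $\eta$, the best variance is asymptotically $1/(\eta N)$, the standard quantum limit (SQL).
Entangled states can do better \cite{Dorner}, but the variance cannot fall below the loss limit \cite{Kolo10,Knysh11,Escher,DKG}
\begin{equation}
\frac rN,\qquad r=\frac{1-\eta}{\eta}.
\end{equation}
This limit is approached slowly.
By maximizing the Fisher information in a continuum approximation, Knysh \emph{et al.}\ found the next term to be $2\sqrt r/N^{3/2}$ \cite{Knysh11,Knysh14}.
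For $\eta=0.9$ and $N=100$ that term is $60\%$ of the first.

These results do not say how to prepare the optimal states, or how to measure them when the phase may lie anywhere in $[0,2\pi)$.
Dinani and Berry \cite{DB}, building on Ref.~\cite{Xiang}, studied both questions for light from spontaneous parametric down-conversion (SPDC).
They obtained loss-resistant states from dual Fock states $\ket{n,n}$ by linear optics and post-selection on vacuum.
They then showed numerically, for $\eta=0.6$ and up to $30$ photons, that adaptive sequences of one-, two- and four-photon states give an unambiguous estimate that beats the SQL.
Such sequences cannot reach the loss limit.
Nor can one large dual Fock state used directly \cite{Holland}, because it has only half the required Fisher information \cite{Knysh11}.

The leading term $r/N$ is known to be attainable with other resources.
Coherent light combined with squeezed vacuum \cite{Caves} attains it near a known phase \cite{DBS}, which a rough preliminary measurement can supply.
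Jarzyna and Demkowicz-Dobrza\'nski argued that the Bayesian error attains it for many copies of an optimized state \cite{Jarzyna}.
These arguments do not give the optimal $N^{-3/2}$ term.
To our knowledge, no scheme based on photon counting has been shown to attain that term for an unknown phase.

Here we give such a scheme, with a single SPDC pulse as its only source of light and with no post-selection in the preparation.
For every fixed $0<\eta<1$ we prove that its Holevo variance is
\begin{equation}\label{main}
V_{\rm H}=\frac rN+\frac{2\sqrt r}{N^{3/2}}+O(N^{-2}),
\end{equation}
where $N$ counts all photons sent into the interferometer, including those that are lost.
A matching lower bound shows that neither term can be reduced.
Resolving the phase ambiguity, and restricting the apparatus to SPDC, linear optics and photon counting, together cost only a constant number of photons in the interferometer.

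The preparation relies on the fact that detecting a few particles from two Fock states gives the rest a relative phase \cite{Javanainen,Molmer}.
Cable and Dowling combined this effect with feed-forward to generate path-entangled states \cite{Cable}.
The proposal closest to ours is that of Eaton \emph{et al.}\ \cite{Eaton}, who post-select on the coherent subtraction of a few photons from twin beams and analyze the sensitivity near a known phase.
We make the subtraction adaptive, so that it always succeeds, and we match the number of subtracted photons to the loss.
The main step in our analysis is an exact identity that reduces adaptive measurements on the resulting entangled state to the same measurements on independent photons.

\section{The state preparation scheme}\label{sec:prep}
We assume that the signal and idler beams share one temporal mode, so the SPDC output is a superposition of the states $\ket{n,n}$.
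Linear optics and photon counting cannot reveal coherence between these components.
As in Ref.~\cite{DB}, we give the performance for a given component, which has $K=2n$ photons.
We show in Sec.~\ref{sec:var} that $K$ need not be known.

Each photon is a qubit whose $\sigma_z$ eigenstates $\ket1$ and $\ket2$ are the two beams.
A controlled phase $\theta$, followed by a 50/50 beam splitter and two counters, measures
\begin{equation}\label{obs}
\sigma_y\cos\theta-\sigma_x\sin\theta ,
\end{equation}
with result $s=\pm1$.
By a \emph{feedback rule} we mean a prescription, possibly using coin tosses, that chooses each $\theta_t$ from the earlier results and outputs a phase estimate.
Our rule is given in Sec.~\ref{sec:meas}.

Following Ref.~\cite{BW}, we take the pulse to be long enough that $\theta$ can be updated between detections.
The arrival times are independent and identically distributed, and are independent of the qubit states.
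Alternatively, beam splitters can divide the pulse into $B$ equal parts that are processed in turn.
Two photons then share a part with probability below $K^2/(2B)$, so Eq.~\eqref{main} is unaffected if $B\ge K^4$.

The preparation has three steps.
\begin{enumerate}
\item Measure the leading part of the pulse with the feedback rule until $m$ photons have been counted.
We call these photons heralds.
Before the $t$th result is passed to the rule, reverse its sign with probability $t^{-3/2}/8$.
Denote the final estimate by $\hat\alpha$.
\item Switch the remaining $N=K-m$ photons to a phase shifter that rotates each qubit by $-\hat\alpha$ about the $z$ axis.
\item Apply a 50/50 beam splitter that rotates each qubit by $\pi/2$ about the $x$ axis.
Its outputs are the arms of the interferometer.
\end{enumerate}
On average less than one result is reversed.
The reversals are included only to simplify the proof.

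On the Bloch sphere, the dual Fock state is a thin ring around the equator.
The heralds select an arc of length about $m^{-1/2}$, and the two rotations place this arc along a meridian.
Taking more heralds shortens the arc, which balances the arms and protects against loss.
It also thickens the arc, which adds phase noise.
The best compromise will turn out to be $m\approx\sqrt{rN}$.

To describe the state exactly we use the two-angle representation of Lalo\"e and Mullin \cite{Laloe}.
Define
\begin{align}
\ket\alpha&=\left(e^{-i\alpha/2}\ket1+e^{i\alpha/2}\ket2\right)/\sqrt2,\nn
c_j&=\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^j\gamma\,d\gamma\sim\sqrt{\frac2{\pi j}} .
\end{align}
Averaging $\ket\alpha^{\otimes K}$ over $\alpha$ gives $\sqrt{c_K}\ket{n,n}$, because $c_K=2^{-K}\binom Kn$.
Write the angles in the ket and the bra as $\alpha+\gamma$ and $\alpha-\gamma$.
Then
\begin{equation}\label{rep}
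\ket{n,n}\bra{n,n}=\int_{-\pi/2}^{\pi/2}\!d\gamma\,p(\gamma)\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\varrho^{\otimes K},
\end{equation}
where $p(\gamma)=\cos^K\gamma/(\pi c_K)$ is a probability density and $\varrho=\ket{\alpha+\gamma}\bra{\alpha-\gamma}/\cos\gamma$.
The operator $\varrho$ has trace $1$, trace norm $1/\cos\gamma$, and the complex Bloch vector
\begin{equation}\label{bloch}
(\cos\alpha,\ \sin\alpha,\ -i\sin\gamma)/\cos\gamma .
\end{equation}
Under $p$, the means of $\sin^2\gamma$ and $\sin^4\gamma$ are $1/(K+2)$ and $3/[(K+2)(K+4)]$.
Hence
\begin{equation}\label{gam}
\int p\,\gamma^2d\gamma=\frac1K+O(K^{-2}),\quad \int p\,\gamma^4d\gamma=O(K^{-2}).
\end{equation}

\section{Photon loss}\label{sec:loss}
The unknown phase $\varphi$ rotates each qubit about the $z$ axis.
Each photon then survives with probability $\eta$, which is the same in both arms.
The survivors are measured with a fresh run of the feedback rule, without sign reversals, giving the estimate $\hat\varphi$.
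The results of this section hold for any rule.

We condition on the number $M$ of survivors, and let $L=K-m-M$ be the number of photons lost.
The quantity we need is
\begin{equation}
S=\av{\cos(\varphi-\hat\varphi)},
\end{equation}
averaged over a uniform $\varphi$, all results and all coin tosses.
It is the expectation of a Hermitian operator $\Omega$ on the $m+M$ detected qubits, with $\|\Omega\|\le1$.
By permutation symmetry, loss amounts to tracing out $L$ of the factors in Eq.~\eqref{rep}.
Thus $S=\int p(\gamma)S(\gamma)\,d\gamma$, where
\begin{equation}
S(\gamma)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,{\rm Re\,Tr}\big[\Omega\,\varrho^{\otimes(m+M)}\big].
\end{equation}
The trace norm of $\varrho$ gives
\begin{equation}\label{crude}
|S(\gamma)|\le(\cos\gamma)^{-m-M}.
\end{equation}

Now suppose that $|\gamma|\le\gamma_0=m^{-3/4}/2$.
By Eqs.~\eqref{obs} and \eqref{bloch}, the $t$th recorded herald result contributes the factor $[1+s_tu_t\sin(\alpha-\theta_t)]/2$, with
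\begin{equation}\label{ut}
u_t=\frac{1-t^{-3/2}/4}{\cos\gamma}.
\end{equation}
Since $\cos\gamma\ge1-m^{-3/2}/8$, we have $1-t^{-3/2}/4\le u_t\le1$ for all $t\le m$.
These factors are therefore true probabilities, which is the purpose of the sign reversals.
They describe independent photons with visibilities $u_t$ and a uniformly distributed phase $\alpha$.

Let $\delta\in(-\pi,\pi]$ be the error $\alpha-\hat\alpha$ in this model of independent photons.
Steps 2 and 3 turn the Bloch vector \eqref{bloch} into
\begin{equation}\label{bloch2}
(\cos\delta,\ i\sin\gamma,\ \sin\delta)/\cos\gamma .
\end{equation}
Let $S(\delta,\gamma)$ be the real part of $\av{\cos(\varphi-\hat\varphi)}$, evaluated on $M$ copies of the operator with this Bloch vector.
Then $S(\gamma)$ is the average of $S(\delta,\gamma)$ over $\delta$, and the trace norm again gives
\begin{equation}\label{crude2}
|S(\delta,\gamma)|\le(\cos\gamma)^{-M}.
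\end{equation}

For $|\delta|\le1/2$ we can define real numbers $u$ and $\kappa$ by
\begin{equation}\label{ukappa}
u=\sqrt{1-\frac{\sin^2\delta}{\cos^2\gamma}},\qquad \tanh\kappa=\frac{\sin\gamma}{\cos\delta}.
\end{equation}
Here $3/4<u\le1$, because $|\gamma|\le1/2$.
The first two components of Eq.~\eqref{bloch2} are $u\cos(i\kappa)$ and $u\sin(i\kappa)$.
Each detection after the interferometer therefore contributes the factor
\begin{equation}
\tfrac12\left[1+s_tu\sin(\varphi+i\kappa-\theta_t)\right].
\end{equation}
This is the probability for an independent photon of visibility $u$, with the phase shifted by an imaginary amount.
For a given record of results and coin tosses, the $\theta_t$ and $\hat\varphi$ are fixed.
The integrand in the average over $\varphi$ is then a trigonometric polynomial, whose integral is unchanged by $\varphi\to\varphi-i\kappa$.
This substitution removes $\kappa$ from the probabilities and replaces $\cos(\varphi-\hat\varphi)$ with $\cos(\varphi-\hat\varphi-i\kappa)$.
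Taking the real part gives the exact identity
\begin{equation}\label{identity}
S(\delta,\gamma)=\cosh\kappa\;\av{\cos\Delta_M}_u ,
\end{equation}
where $\Delta_M$ is the error of the same rule on $M$ independent photons of visibility $u$.
The advantage from entanglement is contained in the factor $\cosh\kappa\ge1$.
It remains to find a rule that is very accurate for independent photons.

\section{The measurement scheme}\label{sec:meas}
We measure accuracy by the Holevo variance $V_{\rm H}=\mu^{-2}-1$, where the sharpness $\mu=|\av{e^{i(\hat\varphi-\varphi)}}|$ is averaged over a uniform $\varphi$.
It obeys the circular Cram\'er-Rao inequality
\begin{equation}\label{CR}
V_{\rm H}\ge1/\bar F,
\end{equation}
where $\bar F$ is the Fisher information of the whole record, averaged over $\varphi$.
To see this, shift $\hat\varphi$ by a constant so that $\mu=\av{\cos(\hat\varphi-\varphi)}$.
If $P$ is the probability of the record, integration by parts gives $\mu=\av{\sin(\hat\varphi-\varphi)\,\partial_\varphi\ln P}$.
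The Cauchy-Schwarz inequality then gives $\mu^2\le\av{\sin^2(\hat\varphi-\varphi)}\bar F\le(1-\mu^2)\bar F$.

Our rule is a Robbins-Monro recursion \cite{RM} with a small random dither.
The dither resolves the phase ambiguity, so no photons need to be set aside for that task.
Start from the estimate $\phi_0=0$.
For the $t$th photon, choose $\beta_t=\pm t^{-1/3}$ with a fair coin and set $\theta_t=\phi_{t-1}-\beta_t$.
From the result $s_t$, compute
\begin{equation}
\xi_t=\frac{s_t-\sin\beta_t}{\cos\beta_t},\quad
\zeta_t=s_te^{i\phi_{t-1}}\left(\frac1{\sin\beta_t}+\frac i{\cos\beta_t}\right).
\end{equation}
Let $A_t$ be the arc of length $\pi/3$ centered on $\arg(\zeta_1+\dots+\zeta_t)$, with $\arg0=0$.
The new estimate is
\begin{equation}\label{rule}
\phi_t=\text{the point of $A_t$ nearest to }\phi_{t-1}+\xi_t/t .
\end{equation}
The rule does not depend on the visibility or on the number of photons that will arrive.

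Consider independent photons, for which $s_t$ has mean $u_t\sin(\varphi-\theta_t)$.
Assume that, for some $0\le\lambda\le1/4$ and all $t$,
\begin{equation}\label{assume}
3/4\le u_t\le1,\qquad 1-u_t\le\lambda+t^{-3/2}.
\end{equation}
Let $\Delta_t\in(-\pi,\pi]$ be the error $\varphi-\phi_t$, and write $E_q(t)=\av{\Delta_t^q}$.
We will prove that
\begin{align}
E_q(t)&\le C_q\,t^{-q/2}\qquad(q=2,4,6,\dots),\label{moments}\\
E_2(t)&\le\frac{1+2\lambda}t+C\left(\frac{\lambda^2}t+\frac1{t^2}\right).\label{single}
\end{align}
The constants do not depend on $\varphi$, $\lambda$, $t$ or the visibilities.
Throughout, $C$ and $c$ denote positive constants that may change from line to line.

Condition on the first $t-1$ steps, and put $D=\Delta_{t-1}$.
The mean of $s_t$ is $u_t\sin(D+\beta_t)$.
Averaging also over the sign of $\beta_t$ gives
\begin{align}\label{cond}
\av{\zeta_t}&=u_te^{i\varphi},\qquad \av{\xi_t}=u_t\sin D,\nn
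\av{\xi_t^2}&=1+2\tan^2\!\beta_t\,(1-u_t\cos D).
\end{align}
We also have $|\xi_t|\le C$ and $|\zeta_t|\le Ct^{1/3}$.

First we show that $A_t$ almost always contains $\varphi$.
The sum $\sum_{j\le t}(\zeta_j-u_je^{i\varphi})$ is a martingale, and $\sum_{j\le t}u_j\ge3t/4$.
If the modulus of the martingale is below $3t/8$, then $\varphi\in A_t$.
By the Azuma-Hoeffding inequality for its real and imaginary parts, this fails with probability at most $4\exp(-ct^{1/3})$.
When $\varphi\in A_t$, we have
\begin{equation}\label{proj}
|\Delta_t|\le\min\{\pi/3,\ |D-\xi_t/t|\}.
\end{equation}
The first bound is the length of the arc.
The second needs checking only if $|D-\xi_t/t|<\pi/3$.
In that case $\phi_{t-1}+\xi_t/t$ is within $\pi/2$ of the center of $A_t$, so Eq.~\eqref{rule} is an ordinary projection onto an interval containing $\varphi$.
The failure probabilities at steps $t-1$ and $t$ decay faster than any power of $t$, and we absorb them into the remainders below.

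We bound the moments by recursion, as is standard in stochastic approximation \cite{Chung}.
For even $q$, the conditional mean of $(D-\xi_t/t)^q$ is at most
\begin{equation}
D^q-\frac{qu_t}tD^{q-1}\sin D+C_q\left(\frac{D^{q-2}}{t^2}+\frac1{t^q}\right).
\end{equation}
For $|D|\le\pi/3$ we have $u_t(\sin D)/D\ge3/5$.
If Eq.~\eqref{moments} holds for $q-2$, which is trivial for $q=2$, it follows that
\begin{equation}
E_q(t)\le\left(1-\frac{3q}{5t}\right)E_q(t-1)+C_q\,t^{-1-q/2}.
\end{equation}
Since $3q/5>q/2$, induction on $t$ proves Eq.~\eqref{moments} for $q$.

To obtain Eq.~\eqref{single} we expand the cases $q=2$ and $q=4$ more carefully.
Use $D\sin D\ge D^2-D^4/6$ and $1-u_t\cos D\le1-u_t+D^2/2$, together with Eqs.~\eqref{assume}, \eqref{moments} and \eqref{cond}.
In terms of $W_t=t(t-1)E_2(t)$, the case $q=2$ gives, for $t\ge2$,
\begin{align}\label{rec2}
W_t-W_{t-1}&\le1-\frac1t+2\lambda(t-1)E_2(t-1)\nn
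&\quad+\frac{t-1}3E_4(t-1)+C\big(\lambda t^{-2/3}+t^{-3/2}\big).
\end{align}
The case $q=4$ gives
\begin{align}\label{rec4}
E_4(t)&\le\left(1-\frac4t\right)E_4(t-1)+\frac6{t^2}E_2(t-1)\nn
&\quad+Ct^{-3}\big(\lambda+t^{-1/2}\big).
\end{align}
By Eq.~\eqref{moments}, the right-hand side of Eq.~\eqref{rec2} is at most $1+C(\lambda+1/t)$.
Summing from $W_1=0$ gives
\begin{equation}\label{e2}
tE_2(t)\le1+C\big(\lambda+t^{-1/2}\big).
\end{equation}
Insert this in Eq.~\eqref{rec4} and multiply by $t(t-1)(t-2)(t-3)$.
The sum over $t\ge4$ telescopes, with the result
\begin{equation}\label{e4}
t^2E_4(t)\le3+C\big(\lambda+t^{-1/2}\big).
\end{equation}
Now return to Eq.~\eqref{rec2} with Eqs.~\eqref{e2} and \eqref{e4}.
The fourth moment contributes $1/t$ at leading order, which cancels the term $-1/t$.
We are left with
\begin{equation}
W_t-W_{t-1}\le1+2\lambda+C\big(\lambda^2+\lambda t^{-1/2}+t^{-3/2}\big).
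\end{equation}
Summing, and using $2\lambda\sqrt t\le\lambda^2t+1$, proves Eq.~\eqref{single}.

\section{The phase variance}\label{sec:var}
We now use this rule in both stages of the scheme.
Fix $\epsilon>0$, and suppose that
\begin{equation}\label{range}
K^{1/3}\le m\le K^{3/5},\qquad \epsilon K\le M\le(1-\epsilon)K .
\end{equation}
From here on the constants may depend on $\epsilon$ and $\eta$.

The region $|\gamma|>\gamma_0$ is negligible.
By Eq.~\eqref{crude} and $\cos\gamma\le e^{-\gamma^2/2}$, both its weight under $p$ and its contribution to $S$ are bounded by $c_K^{-1}\exp(-L\gamma_0^2/2)$.
This is smaller than any power of $1/K$, because $L\gamma_0^2\ge cK^{1/10}$ for large $K$.

For $|\gamma|\le\gamma_0$ and $|\delta|\le1/2$, Eq.~\eqref{ukappa} gives
\begin{align}
1-u&=\tfrac12\delta^2+O(\delta^4+\gamma^4),\nn
\cosh\kappa&=1+\tfrac12\gamma^2(1+\delta^2)+O(\gamma^2\delta^4+\gamma^4).
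\end{align}
In the identity \eqref{identity} we use $\av{\cos\Delta_M}_u\ge1-E_2(M)/2$, and then Eq.~\eqref{single} with $\lambda=1-u$.
The result is
\begin{align}\label{local}
2[1-S(\delta,\gamma)]&\le\left(\frac1M-\gamma^2\right)(1+\delta^2)\nn
&\quad+C\left(\frac1M+\gamma^2\right)\left(\delta^4+\frac1M+\gamma^2\right).
\end{align}
By Eq.~\eqref{crude2}, this also holds for $|\delta|>1/2$ if we add $C(\cos\gamma)^{-M}$ to the right-hand side.

Next we average over $\delta$ at fixed $\gamma$.
The visibilities \eqref{ut} satisfy Eq.~\eqref{assume} with $\lambda=0$, so $\av{\delta^2}\le1/m+C/m^2$.
Each herald result has Fisher information at most $1$.
Equation~\eqref{CR} therefore gives the opposite bound $\av{\delta^2}\ge2-2\av{\cos\delta}\ge2-2(1+1/m)^{-1/2}$.
With Eq.~\eqref{moments} for $q=4$ and $q=12$, we obtain
\begin{gather}
\av{\delta^2}=1/m+O(m^{-2}),\qquad \av{\delta^4}=O(m^{-2}),\nn
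\Pr(|\delta|>1/2)=O(m^{-6})=O(K^{-2}),
\end{gather}
uniformly in $|\gamma|\le\gamma_0$.

Finally we integrate over $\gamma$ using Eq.~\eqref{gam}.
The term added for $|\delta|>1/2$ contributes $O(K^{-2})$, because $\int p\,(\cos\gamma)^{-M}d\gamma=c_{K-M}/c_K$ is bounded.
This gives
\begin{align}\label{general}
2(1-S)&\le\left(\frac1M-\frac1K\right)\left(1+\frac1m\right)\nn
&\quad+C\left(\frac1{Km^2}+\frac1{K^2}\right).
\end{align}
In words, entanglement subtracts $1/K$ from the variance $1/M$ of independent photons, and the uncertainty left by the heralds costs a factor $1+1/m$.

Now put $K=N+m$, with $m$ within a factor of two of $\sqrt{rN}$, and take $\epsilon=\frac12\min\{\eta,1-\eta\}$.
The number $M$ is binomial with mean $\eta N$.
For large $N$, Eq.~\eqref{range} therefore holds except with exponentially small probability.
On that range, expanding $1/M$ about $M=\eta N$ shows that its average is $1/(\eta N)+O(N^{-2})$.
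Also $1/K=1/N-m/N^2+O(N^{-2})$.
The average of $2(1-S)$ over $M$ is thus at most $r/N+r/(Nm)+m/N^2+O(N^{-2})$.
The sharpness is at least the average of $S$, so
\begin{equation}\label{upper}
V_{\rm H}\le\frac rN+\frac{2\sqrt r}{N^{3/2}}+\frac{(m-\sqrt{rN})^2}{mN^2}+O(N^{-2}).
\end{equation}
For any $N$ we can choose $m$ within $1$ of $\sqrt{rN}$ so that $N+m$ is even.
This proves the upper bound in Eq.~\eqref{main}.

Only $O(\sqrt N)$ photons are used as heralds.
The leading term $r/N$ is therefore unchanged if they too are counted as a resource.
It is also unchanged if the herald detectors have a fixed nonzero efficiency, because Eq.~\eqref{general} does not depend on where the $L$ photons are lost.

The choice of $m$ above uses $K$, which varies from pulse to pulse and cannot be found exactly from the counts when there is loss.
We can avoid using it.
Let $\tau_j$ be the fraction of the pulse's intensity profile that has passed when the $j$th herald arrives.
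We switch at the first $j$ for which
\begin{equation}\label{stop}
j\tau_j\ge r .
\end{equation}
The arrival times are independent of the qubits, so our bound on $2(1-S)$ applies for each resulting value of $m$.

Put $m_0=\sqrt{rK}$.
Since $j\tau_j$ increases with $j$, we have $m\le j$ exactly when fewer than $j$ photons arrive in the first fraction $r/j$ of the pulse.
That number is binomial with mean $m_0^2/j$.
Chernoff's bound gives
\begin{equation}
\Pr(|m-m_0|>x+1)\le2e^{-cx^2/m_0}
\end{equation}
for $0\le x\le m_0/3$.
Hence $m$ is in the required range except with probability $O(e^{-c\sqrt K})$, and $\av{(m-m_0)^2}=O(\sqrt K)$.
In that range $\sqrt{rN}=m_0+O(1)$, so the third term of Eq.~\eqref{upper} averages to $O(K^{-2})$.
The variance of $N$ is $O(\sqrt K)$, so in the other terms we may replace $N$ by its mean $\bar N$ at the given $K$.
One apparatus, whose settings depend only on $\eta$, therefore achieves $V_{\rm H}\le r/\bar N+2\sqrt r/\bar N^{3/2}+O(\bar N^{-2})$ on all large components $\ket{n,n}$ at once.

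\section{Comparison with other schemes}\label{sec:lower}
Consider any sequence of states with at most $N$ photons in total and at most $k$ photons in each state.
Each state has a definite photon number, passes through the interferometer once, and may be multimode or entangled with an ancilla.
It is then measured in an arbitrary way, together with its ancilla.
Later states and measurements may depend on the earlier classical results.
The sequences of Ref.~\cite{DB} have $k=4$, and $k=N$ includes every $N$-photon state with every joint measurement.
All such schemes obey
\begin{equation}\label{lower}
NV_{\rm H}\ge r+\max\left\{\frac1k,\ 2\sqrt{\frac rk}-\frac Ck\right\},
\end{equation}
where $C$ depends only on $\eta$.
For the Fisher information, the first bound is known \cite{Kolo13}, and the second matches the expansion in Ref.~\cite{Knysh11}.
We include a proof so that our claim of optimality does not rest on a continuum approximation.

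For a state of $j$ photons, let $Z$ be the difference between the photon numbers in the arms.
Let $L$ be the number of photons lost, and $Z'$ the corresponding difference among the lost photons.
Following Ref.~\cite{Escher}, purify the output and apply $\exp(i\varphi g_LZ'/2)$ to the loss modes, with arbitrary real $g_L$.
This does not change the detected state, and the generator of the phase shift becomes $(Z-g_LZ')/2$.
The quantum Fisher information of a pure state is four times the variance of the generator.
The information $F_j$ from any measurement therefore satisfies
\begin{equation}\label{purif}
F_j\le\av{(Z-g_LZ')^2}.
\end{equation}

First take the constant $g_L=g/(1-\eta)$.
For given $Z$ the right-hand side is $(1-g)^2Z^2+g^2j/r$.
Using $Z^2\le j^2$ and minimizing over $g$ gives
\begin{equation}\label{F1}
j/F_j\ge r+1/j .
\end{equation}

Next let $j\ge2$ and $z=Z/j$.
For given $Z$ and $L$, the lost photons are a sample drawn without replacement.
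Thus $Z'$ has mean $Lz$ and variance $b^2(1-z^2)$, where $b^2=L(j-L)/(j-1)$.
The conditional mean square in Eq.~\eqref{purif} is
\begin{equation}
z^2(j-g_LL)^2+g_L^2b^2(1-z^2).
\end{equation}
For $L>0$ we take $g_L=j/(L+b)$, the minimax choice of Hodges and Lehmann \cite{HL}.
The dependence on $z$ cancels, leaving $jh(L/j)$, where
\begin{equation}
h(y)=\left[\frac1{\sqrt j}+\sqrt{\frac{(j-1)y}{j(1-y)}}\right]^{-2},\qquad h(1)=0 .
\end{equation}
For $L=0$ the mean square is at most $j^2=jh(0)$.
Hence $F_j/j\le\av{h(L/j)}$.

The variable $L/j$ has mean $1-\eta$ and variance $O(1/j)$.
In a fixed neighborhood of the mean, $h''$ is bounded uniformly in $j$.
Elsewhere $h\le j$, and the probability is exponentially small in $j$.
It follows that $F_j/j\le h(1-\eta)+O(1/j)$, and so
\begin{equation}\label{F2}
j/F_j\ge r+2\sqrt{r/j}-C_0/j
\end{equation}
for some constant $C_0>0$, which we take large enough to cover $j=1$.

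The right-hand side of Eq.~\eqref{F2} decreases for $j\ge C_0^2/r$.
For smaller $j$, Eq.~\eqref{F1} gives $j/F_j-r\ge r/C_0^2\ge2\sqrt{r/k}-C_0^2/k$.
Thus, for every $j\le k$, the ratio $j/F_j$ is at least the right-hand side of Eq.~\eqref{lower}.
The Fisher information of a sequence is the sum of the conditional informations of its steps, so it is at most $N\max_{j\le k}F_j/j$.
Equation~\eqref{CR} now proves Eq.~\eqref{lower}.

Taking $k=N$ completes the proof of Eq.~\eqref{main}.
Adding $N_0$ photons to our scheme lowers the first two terms of Eq.~\eqref{main} by $rN_0/N^2+o(N^{-2})$.
There is therefore a constant $N_0$, depending only on $\eta$, such that for all large $N$ our scheme with $N+N_0$ photons beats every scheme in the above class with $N$ photons.

Equation~\eqref{lower} also shows the cost of dividing the photons among several states.
If no state holds more than a fixed fraction $f<1$ of them, the $N^{-3/2}$ term is larger by a factor of at least $1/\sqrt f$.
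If $k$ is bounded, the leading term is larger.
The table gives $NV_{\rm H}$ in the limit of large $N$.
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & any $\eta$ & $\eta=0.6$ & $\eta=0.9$\\
\hline
Single photons (SQL) & $r+1$ & $5/3$ & $10/9$\\
\hline
$k=4$, as in Ref.~\cite{DB} & $\ge r+\frac14$ & $\ge11/12$ & $\ge13/36$\\
\hline
This work & $r$ & $2/3$ & $1/9$\\
\hline
\end{tabular}}
\end{center}

\section{Conclusion}
We have shown that one SPDC pulse, linear optics and adaptive photon counting suffice to measure a completely unknown phase at the loss limit.
The preparation succeeds for every herald result and sends all but $O(\sqrt N)$ of the photons into the interferometer.
The variance has the optimal leading term and the optimal $N^{-3/2}$ correction.
Arbitrary state engineering and arbitrary joint measurements could therefore save at most a constant number of photons.

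The result is asymptotic at fixed $\eta$.
We have not evaluated the constant in the remainder, so we make no comparison with the numerical results of Ref.~\cite{DB} for $N\le30$.
The identity \eqref{identity} holds for any feedback rule, and could be used to study Bayesian rules in that range.
We have assumed equal loss in the arms and feedback between successive detections.
The lower bound does not cover multiple passes or quantum memory between states, although those cannot improve the leading term when $N$ counts photon passes \cite{DM}.

\end{document}
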